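\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A metrization theorem for Busemann concave spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Busemann concave space with non-trivial Hausdorff measure and real-analytic, uniformly elliptic tangent norms carries a bi-Lipschitz equivalent metric of non-negative Alexandrov curvature with exactly the same geodesics. This is a singular version of Szab\'o's metrization theorem for Berwald spaces. Singular points and cut loci may be dense, and there may be a boundary.

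As a consequence, these spaces have conical neighborhoods, are topologically stratified and satisfy the soul theorem.
\end{abstract}

\maketitle

A geodesic space is \emph{Busemann concave} if any two geodesics $\gamma,\eta:[0,1]\to X$ with a common initial point satisfy
\[
d(\gamma(t),\eta(t))\ge t\,d(\gamma(1),\eta(1)),\qquad t\in[0,1].
\]
Kell \cite{Kel19} proposed this as a notion of non-negative sectional curvature which, unlike that of Alexandrov, admits normed spaces. If the Hausdorff measure is non-trivial, he obtained unique tangent cones and the measure contraction property. Magnabosco, Mondino and Rossi \cite{MMR25} showed that almost all tangent cones are then normed spaces. Under an additional semiconcavity assumption, Han and Yin \cite{HY25,HY26} developed a theory in the style of \cite{BGP92}, including an open dense manifold part. They leave open whether there is a topological stratification and whether interior singularities have codimension two. See also \cite[Problem 8.7]{FG25}.

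The smooth theory suggests that much more is true. By a theorem of Szab\'o \cite{Sza81}, a Berwald space has the same geodesics as some Riemannian metric. Ivanov and Lytchak \cite{IL19} proved that a smooth Finsler manifold of non-positive Busemann curvature has the same geodesics as a Riemannian metric of non-positive curvature. Both proofs use connections. We prove the corresponding statement for non-negative curvature without any smoothness of the space.

A \emph{Minkowski norm} is a norm $F$ on $\R^n$ such that $L=F^2/2$ is of class $C^2$ away from the origin and has positive definite Hessian there. Our standing assumption is the following.
\begin{enumerate}
\item[(M)] $(X,d)$ is a proper geodesic Busemann concave space, $n\ge2$, and balls have positive finite measure $\Hm^n$. On each bounded set, almost every tangent cone is isometric to a member of a family of Minkowski norms on $\R^n$ which is compact in $C^2(S^{n-1})$.
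\end{enumerate}
We will see that almost all tangent cones are then isometric to one normed space $E$. Let $G$ be its group of linear isometries. A $G$-invariant Euclidean norm $|\cdot|_g$ on $E$ is thus defined on almost every tangent cone.

\begin{mthm}
Assume \textup{(M)} and that the norm of $E$ is real-analytic away from the origin. For each $G$-invariant Euclidean norm $|\cdot|_g$ there is a metric $d_g$ on $X$, bi-Lipschitz equivalent to $d$, such that
\begin{enumerate}
\item $d_g(x,y)=|\log_xy|_g$ for almost all $(x,y)$;
\item $d_g$ and $d$ have the same constant speed geodesics;
\item $(X,d_g)$ is an $n$-dimensional Alexandrov space of non-negative curvature.
\end{enumerate}
For the norm given by the L\"owner ellipsoid, $d_g\le d\le\sqrt n\,d_g$.
\end{mthm}

The two metrics have the same convex sets and Hausdorff dimensions. Hence the structure theorems for Alexandrov spaces \cite{BGP92,Per91,Per94} give the following.

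\begin{mcor}
Under the same assumptions:
\begin{enumerate}
\item every point of $X$ has a conical neighborhood, and $X$ is stratified into topological manifolds;
\item away from its boundary, $X$ is a Lipschitz manifold outside a closed set of Hausdorff dimension at most $n-2$;
\item if $X$ is not compact, it deformation retracts onto a compact convex subset without boundary.
\end{enumerate}
\end{mcor}

The assumptions allow dense singularities. An example is a product of finite-dimensional non-negatively curved Alexandrov spaces with the metric $d^2=\sum d_i^2+\eps(\sum d_i^4)^{1/2}$ for small $\eps$, or any closed convex subset with interior points in it.

The difficulty is that the two sides of the theorem compete on the cut locus. Two geodesics with the same endpoints have the same $d$-length, but there is no evident reason for their $g$-lengths to agree. In Section 2 we construct a parallel transport and prove a Gauss lemma for all $G$-invariant functions. In Section 3 we show that Busemann concavity forces the velocities at a typical cut point to differ by a reflection in $G$. The curvature bound is transferred in Section 4.

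Analyticity is used only in Section 3, but we have not been able to remove it. Non-smooth tangent norms are not treated.

\section{Preliminaries}

Throughout, $X$ satisfies (M), $m=\Hm^n$, and geodesics are minimizing with constant speed. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on a bounded subset of $X$. The norm of a tangent cone is written $F$ or $|\cdot|$. We put $L=F^2/2$ and let $q_v=D^2L_v$, regarded as a quadratic or a bilinear form.

\subsection{Regular points}

We recall some facts from \cite[Section 2]{Kel19}. The space $X$ is non-branching. So a proper subsegment of a geodesic is the only geodesic between its endpoints, and it is the limit of any geodesics whose endpoints converge to its own. If $A_t$ denotes the set of points $\gamma(t)$ on geodesics $\gamma:[0,1]\to X$ from $p$ to $A$, then
\begin{equation}\label{mcp}
m(A_t)\ge t^n\,m(A).
\end{equation}
This gives the Bishop--Gromov inequality. It also shows that, for almost every $x$, the geodesic from $p$ to $x$ extends beyond $x$ and avoids a given null set at countably many prescribed positive times.

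The blow-ups at each point $x$ converge to a unique tangent cone $T_x$. If $T_x$ is a Minkowski space, every geodesic issuing from $x$ has an initial vector in $T_x$. We write $\log_xy$ for the initial vector of any geodesic $[0,1]\to X$ from $x$ to $y$. For all such choices we have the \emph{hinge inequality}
\begin{equation}\label{hinge}
d(y,z)\le|\log_xy-\log_xz|.
\end{equation}
In particular, $X$ is $n$-rectifiable, and $m(B_r(x))\le\omega_nr^n$ for almost all, hence for all, $x$. The density $\theta(x)=\lim_{r\to0}m(B_r(x))/\omega_nr^n$ is lower semicontinuous. By \cite{Kir94} it equals $1$ almost everywhere. We call the points of $\Reg=\{\theta=1\}$ \emph{regular}.

\begin{lem}\label{flat}
The tangent cone at $x\in\Reg$ is a Minkowski space. Let $x_k\in\Reg$ converge to $x$ and let $r_k\to0$. Then the maps $r_k^{-1}\log_{x_k}$ are pointed Gromov--Hausdorff approximations from $(X,d/r_k,x_k)$ to $T_{x_k}$, and they take $r_k^{-n}m$ asymptotically to $\Hm^n$.
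\end{lem}

\begin{proof}
Assume first that the $T_{x_k}$ belong to the family in (M), and rescale by $1/r_k$. By Bishop--Gromov, the volume of each ball about $x_k$ tends to the Euclidean value. By \eqref{hinge}, the push-forward of $m$ under $\log_{x_k}$ is at most $\Hm^n$. So it approaches $\Hm^n$ in total variation on bounded sets.

Suppose that $|\log y-\log z|\ge d(y,z)+2\delta$. The ball of radius $d(y,z)+\delta$ about $y$ then contains the preimages of two disjoint balls of radii $d(y,z)+\delta$ and $\delta$. For large $k$ this contradicts the upper volume bound, so the maps are approximations.

Choosing $d(x_k,x)=o(r_k)$ shows that $T_x$ belongs to the family. Hence the argument applies to all $x_k\in\Reg$.
\end{proof}

We refer to the resulting normed space as the \emph{blow-up}. Its geodesics are straight lines. The logarithms at two regular points at distance $O(r_k)$ differ in the limit by an affine isometry. We always compare tangent vectors at nearby regular points by its linear part.

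\subsection{Excess estimates}

Given a geodesic $\gamma$, a time $t$ and a point $y$, put
\[
S(\tau)=\frac{d(y,\gamma(t+\tau))^2}{2|\tau|}-\frac{|\tau|\,|\gamma'|^2}{2}.
\]
If $\gamma(t+\tau)$ is regular, let $v=\gamma'(t+\tau)$ and $Y_\tau=\log_{\gamma(t+\tau)}y+\tau v$. Then \eqref{hinge} gives $d(y,\gamma(t))\le|Y_\tau|$ and
\begin{equation}\label{S}
S(\tau')\le\frac{L(Y_\tau-\tau'v)-L(\tau'v)}{|\tau'|},\quad\text{with equality for }\tau'=\tau.
\end{equation}

\begin{lem}\label{excess}
\begin{enumerate}
\item If $\tau<0<\tau'$, then $0\le S(\tau)+S(\tau')\lesssim d(y,\gamma(t))^2\bigl(\frac1{|\tau|}+\frac1{\tau'}\bigr)$.
\item If $\gamma(t+\tau)\in\Reg$ and $\tau'/\tau>1$, then $S(\tau)-S(\tau')\gtrsim|Y_\tau|^2\bigl(\frac1{|\tau|}-\frac1{|\tau'|}\bigr)$.
\item Squared distance functions are uniformly semiconcave along unit speed geodesics.
\end{enumerate}
\end{lem}

\begin{proof}
The lower bound in (1) follows from the triangle inequality. The upper bound, and the three-point inequality expressing (3), follow from \eqref{hinge} if the middle point is regular. In general they follow by approximation.

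For (2), put $u=-\sgn(\tau)v$, $\lambda=1/|\tau'|$ and $B(Y)=L(u+Y)-L(u)-dL_u(Y)$. The right hand side of \eqref{S} is $dL_u(Y_\tau)+B(\lambda Y_\tau)/\lambda$. By uniform convexity of $L$, its derivative in $\lambda$ is $\gtrsim|Y_\tau|^2$.
\end{proof}

The next estimate is of the type of Mather's graph theorem \cite{Mat91}.

\begin{lem}\label{lip}
Let $\gamma:[0,1+\sigma]\to X$ and $\eta:[0,1]\to X$ be geodesics from the same point, where $0<\sigma\le1$. Assume that the interior points of $\gamma$ are regular, and put $\ell=d(\gamma(1),\eta(1))$. Then
\[
d(\gamma(t),\eta(t))\lesssim\ell\Bigl(1+\frac{1-t}\sigma\Bigr).
\]
If $\gamma$ extends to $[-\sigma,1+\sigma]$ and $\gamma(0)\in\Reg$, then also $|\gamma'(0)-\eta'(0)|\lesssim\ell/\sigma$.
\end{lem}

\begin{proof}
Take $y=\eta(t)$ and $\tau=1+\sigma/2-t$. By the triangle inequality, $S(-t)+S(\tau)$ is at most its value for $t=1$, which is $\lesssim\ell^2/\sigma$. Since $S(\tau+\sigma/2)\ge-S(-t)$, Lemma \ref{excess}(2) gives $|Y_\tau|^2\sigma/\tau^2\lesssim\ell^2/\sigma$. This is the first claim. For the second, argue in the same way with $t=1$, $\tau=-1$ and $\tau'=-1-\sigma$.
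\end{proof}

\begin{lem}\label{cont}
Let geodesics $\gamma_k$ converge to $\gamma$ with $x=\gamma(0)\in\Reg$. Let $r_k\to0$ and $d(x,\gamma_k(0))\lesssim r_k$. Then every limit of $\gamma_k(r_k\,\cdot)$ in the blow-up at $x$ is a ray with velocity $\gamma'(0)$. In particular, $\gamma_k'(0)\to\gamma'(0)$ if $\gamma_k(0)\in\Reg$.
\end{lem}

\begin{proof}
Let $v=\gamma'(0)$ be a unit vector and let $u$ be the velocity of the ray. Fix $\eps>0$. For small $s$, Lemma \ref{flat} provides a point $z$ with $\log_xz=-sv'$, where $v'$ is a unit vector $\eps$-close to $v$, such that $d(z,\gamma(\cdot))$ has mean slope at least $1-\eps$ on $[0,\eps s]$.

By semiconcavity, $d(z,\gamma_k(\cdot))$ has mean slope at least $1-C\eps$ on $[0,Mr_k]$, for fixed $M$ and large $k$. By \eqref{hinge} at $x$, this slope is at most $dF_{v'}(u)+O(1/M)+o(1)$. Hence $dF_v(u)\ge1=|u|$, and $u=v$ by strict convexity.
\end{proof}

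\subsection{General position}

Given $p$, call $x$ \emph{$\sigma$-good} if a geodesic $[0,1]\to X$ from $p$ to $x$ extends to $[-\sigma,1+\sigma]$. This is a closed condition. For a geodesic $c:[0,1]\to X$, let $I_\sigma$ be the set of $s$ such that $c(s)$ is $\sigma$-good.

\begin{defn}[general position]
The pair $(p,c)$ is in \emph{general position} if $p$, $c(0)$, $c(1)$ are regular, $p\notin c$, $0,1\in I_\sigma$ for some $\sigma>0$, and
\[
\liminf_{\sigma\to0}\sigma^{-1}\,\bigl|[0,1]\setminus I_\sigma\bigr|<\infty.
\]
\end{defn}

``Almost every geodesic'' refers to the measure $m\otimes m$ on the endpoints.

\begin{lem}\label{generic}
Almost every pair $(p,c)$ is in general position. Almost every geodesic avoids a given set $Z$ with $\Hm^{n-1}(Z)=0$.
\end{lem}

\begin{proof}
Let $A=\{(p,x):p\in B_R(o),\ d(p,x)<r\}$. Contract first $x$ towards $p$, and then $p$ towards the new point, each time by the factor $1-\sigma$. The image consists of $\sigma$-good pairs and has measure at least $(1-\sigma)^{2n}(m\otimes m)(A)$. It lies in the set defined like $A$ with $R+\sigma r$ in place of $R$. By Bishop--Gromov, the pairs in $A$ which are not $\sigma$-good therefore have measure $\lesssim\sigma$.

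If the endpoints of $c$ are uniformly distributed in a ball, then by \eqref{mcp} the law of $c(s)$ has density bounded independently of $s$. So the mean of $|[0,1]\setminus I_\sigma|$ is $\lesssim\sigma$, and Fatou's lemma gives the first claim.

Sampling $s$ in steps of size $r$ shows that $c$ meets a given ball of radius $r$ with probability $\lesssim r^{n-1}$. This gives the second claim.
\end{proof}

\section{Parallel transport and the Gauss lemma}

We compose almost isometries between nearby tangent cones, as Petrunin \cite{Pet98} did for Alexandrov spaces. The point is that the errors are summable in a strong sense.

\subsection{Thin triangles}

Consider a sequence of geodesics $\gamma$ on $[t-a,t+a]$ with speeds tending to $1$, numbers $w\to0$, and points $y$ with $d(y,\gamma(t))\lesssim w$. The index of the sequence is suppressed, times may depend on it, and constants may depend on $a$.

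If $|\tau|\le a/2$ and $\gamma(t+\tau)\in\Reg$, then $|Y_\tau|\lesssim w$. This follows from Lemma \ref{excess} with $\tau'=\pm a$. Put $Q(\tau)=q_v(Y_\tau)$. For $|\tau'|\gg w$, Taylor expansion of \eqref{S} gives
\begin{equation}\label{taylor}
S(\tau')\le-\sgn(\tau')\,dL_v(Y_\tau)+\frac{Q(\tau)+o(w^2)}{2|\tau'|},\quad\text{with equality for }\tau'=\tau.
\end{equation}

\begin{lem}\label{height}
Let $|\tau_0|\le a/2$ and let $\gamma$ be regular at all times at which $Q$ is evaluated.
\begin{enumerate}
\item If $w\ll|\tau|\le a/2$, then $Q(\tau)\le(1+C|\tau|)\,Q(\tau_0)+o(w^2)$.
\item For either sign, $\sum_{j=j_0}^J2^j\bigl(Q(\pm2^{-j})-Q(\tau_0)\bigr)\le Cw^2+o(w^2)$. Here $j_0$ is fixed with $2^{-j_0}\le a/2$, and $C$ is independent of $J$.
\item If $w\ll M\ll1$, then $e(M):=M(S(M)+S(-M))$ equals $Q(\pm M)+o(w^2)$. Up to $o(w^2)$ it does not depend on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
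By symmetry let $\tau>0$. For $\tau<\tau'\le a$, \eqref{taylor} gives, up to errors $o(w^2)/\tau$,
\[
S(\tau)-S(\tau')\ge\frac{Q(\tau)}2\Bigl(\frac1\tau-\frac1{\tau'}\Bigr),
\]
\[
S(\tau)-S(\tau')\le S(\tau)+S(-a)\le\frac{Q(\tau_0)}2\Bigl(\frac1\tau+\frac1a\Bigr).
\]
Taking $\tau'=a$ proves (1).

For (2), sum the first inequality over $\tau=2^{-j}$, $\tau'=2\tau$, and apply the second with $\tau=2^{-J}$. This gives $\sum2^jQ(2^{-j})/4\le Q(\tau_0)(2^J+1/a)/2$. The leading term on the right cancels against $\sum2^jQ(\tau_0)/4$.

By (1), all $Q(\pm M)$ with $w\ll M\ll1$ agree up to $o(w^2)$. The upper bound in (3) follows from \eqref{taylor}. The lower bound follows from the first inequality on both sides together with $S(a)+S(-a)\ge0$.
\end{proof}

For $x\in\Reg$ and $0\ne v\in T_x$ put $\vv(v)=\int_{T_x}(1-q_v)_+\,d\Hm^n$. This number determines the ratio of the volumes of the unit balls of $F$ and $q_v$.

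\begin{prop}\label{convex}
If a geodesic $\gamma$ contains a regular point, then all its interior points are regular, and $\vv(\gamma'(t))$ is the same at all of them.
\end{prop}

\begin{proof}
First let $\gamma$ be any unit speed geodesic. For interior $t$ and a large constant $C_0$ define
\[
\kappa(t)=\limsup_{w\to0}\,w^{-n}\int_{B_{C_0w}(\gamma(t))}\Bigl(1-\frac{e(\sqrt w)}{w^2}\Bigr)_+dm(y).
\]
To estimate this we may replace $\gamma$ near $t$ by a geodesic $\tilde\gamma$ which is $w^{10}$-close to it and regular at all times needed. By Lemma \ref{height}, up to $o(w^2)$,
\[
e\le Q(\tau)\le(1+C|\tau|)\,e\ \text{ for fixed }\tau\ne0,\qquad e\le Q(0),
\]
and (2) holds with $e$ in place of $Q(\tau_0)$.

\emph{Step 1: $\kappa$ is constant.} Let $y'$ be a midpoint of $y$ and $\tilde\gamma(t+\sigma)$. The vector $Y$ of $y'$ at $\tilde\gamma(t+\sigma)$, taken with respect to the time $t+\sigma/2$, is $Y_\sigma/2$. So $e(y')\le Q(\sigma)/4+o(w^2)$. The map $y\mapsto y'$ multiplies volumes by at least $2^{-n}$. Using the scale $w/2$ at $t+\sigma/2$, we get
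\[
\kappa(t+\sigma/2)\ge\kappa(t)-C\eps(\sigma).
\]
Here $\eps(\sigma)\ge0$ is the limiting mean of $(Q(\sigma)-e)/w^2$ along a sequence of scales realizing $\kappa(t)$. We have $\eps(\sigma)\lesssim|\sigma|$, so $\kappa$ is locally Lipschitz. Also $\sum2^j\eps(\pm2^{-j})<\infty$, so $\kappa'=0$ wherever it exists.

\emph{Step 2: $\kappa(t)=\vv(\gamma'(t))$ if $\gamma(t)\in\Reg$.} In the blow-up, $e(Mw)/w^2$ converges to $L(y+Mv)+L(y-Mv)-2L(Mv)$. This tends to $q_v(y)$ as $M\to\infty$. Now use Lemmas \ref{height}(3) and \ref{flat}. Thus on any geodesic, $\vv$ is the same at all regular interior points.

\emph{Step 3.} Let $\gamma$ contain a regular point. Given $\delta>0$, there is an interior time $t_1$ with $\theta(\gamma(t_1))>1-\delta$. Fix an interior time $t$ and a small $\sigma$. Take scales $w$ realizing $\kappa(t)$ and approximations $\tilde\gamma$ defined around both $t$ and $t_1$. We may assume that $\vv(\tilde\gamma')\to\vv^*$. From $e\le Q(0)$ at $t_1$ we get $\kappa(t)=\kappa(t_1)\ge\vv^*-C\delta$.

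Let $\nu\le\Hm^n$ be the image of $w^{-n}m$ under $y\mapsto Y_\sigma/w$. From $Q(\sigma)\le(1+C\sigma)e$ we get $\kappa(t)\le\int(1-q_v)_+d\nu+C\sigma+o(1)$. Hence $\nu$ fills all but a fraction $C(\delta+\sigma)$ of a ball about the origin of fixed radius. As $d(y,\tilde\gamma(t))\le|Y_\sigma|$, it follows that $\theta(\gamma(t))\ge1-C(\delta+\sigma)$. Let $\delta,\sigma\to0$.
\end{proof}

\subsection{Tubes}

\begin{defn}[tube]
A \emph{tube} is a bounded sequence of geodesics $\gamma_k:[0,1]\to\Reg$, all of whose accumulation points are regular, together with widths $w_k>0$ such that $w_k/|\gamma_k'|\to0$.
\end{defn}

We rescale so that $|\gamma_k'|=1$ and take all limits along a fixed non-principal ultrafilter. By Lemma \ref{flat}, the \emph{slice} $E_t=\lim(X,d/w_k,\gamma_k(t))$ is a Minkowski space. It contains the vector $v=\lim\gamma_k'(t)$ and carries the form $q=q_v$.

If points $y_k$ represent $y\in E_t$, then $Y=\lim Y_\sigma/w_k$ is a vector in $E_{t+\sigma}$. We say that $Y$ \emph{corresponds} to $y$. It may depend on the $y_k$ and on the geodesics used. Constants below are locally uniform in $t\in(0,1)$.

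\begin{lem}\label{near}
For small $\sigma\neq0$ there are numbers $\eps=\eps(t,\sigma)\ge0$ with
\begin{equation}\label{sum}
\eps(t,\sigma)\lesssim|\sigma|,\qquad\sum_j2^j\eps(t,\pm2^{-j})\lesssim1,
\end{equation}
and linear $q$-isometries $O:E_t\to E_{t+\sigma}$, such that $|Y-Oy|\lesssim\eps$ whenever $|y|\le1$ and $Y$ corresponds to $y$. Moreover $|Ov-v|\lesssim\eps$ and $F\le(1+C\eps)F\circ O$.
\end{lem}

\begin{proof}
By \eqref{hinge}, corresponding pairs satisfy $|y-y'|\le|Y-Y'|$, and $0$ corresponds to $0$. The geodesics from $y_k$ to $\gamma_k(t+\sigma)$ stay within $Cw_k$ of $\gamma_k$, so they converge to a ray parallel to $v$. Hence $Y+Mv$ corresponds to $y+Mv$ whenever $M\sigma\ge0$. Applying this to either pair gives $L(y-y'+Mv)\le L(Y-Y'+Mv)$ for all real $M$. Adding the inequalities for $\pm M$ and letting $M\to\infty$, we get
\begin{equation}\label{qexp}
q(y-y')\le q(Y-Y').
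\end{equation}

Let $z_{\pm1},\dots,z_{\pm n}$ be a $q$-orthogonal basis of $E_t$ and its negative, all of the same large length $R$. Fix representatives independently of $\sigma$, and let $Z_i$ correspond to $z_i$. Put $\eps=\max_i(q(Z_i)-q(z_i))$. The differences are non-negative by \eqref{qexp}, so \eqref{sum} follows from Lemma \ref{height} with $\tau_0=0$.

By \eqref{qexp}, $q(Z_i,Z_j)\le q(z_i,z_j)+\eps$. In particular $q(Z_i+Z_{-i})\le4\eps$. So the Gram matrix of the $Z_j$ is close to that of the $z_j$, and the $Z_j$ span positively in a uniform way. Since $q(Z_i+Z_{-i},Z_j)\le2\eps$ for all $j$, we get $|Z_i+Z_{-i}|\lesssim\eps$. The Gram matrices therefore agree up to $C\eps$, and $|Z_i-Oz_i|\lesssim\eps$ for some $q$-isometry $O$.

Now let $|y|\le1$ and $D=O^{-1}Y-y$. The size of $D$ is bounded independently of $R$. Inequality \eqref{qexp} for $y$ and $z_i$ reads $2q(D,z_i-y)\le q(D)+C\eps$. If $R$ was chosen large enough, the left hand side exceeds $q(D)+|D|$ for some $i$, unless $D=0$. So $|D|\lesssim\eps$. The last claims follow from the case $y=\sgn(\sigma)v$ and from $|y|\le|Y|$.
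\end{proof}

\begin{prop}\label{parallel}
Along a geodesic with regular endpoints, the pairs $(T_{\gamma(t)},\gamma'(t))$ are mutually isometric. In particular, all regular points have the same tangent cone $E$.
\end{prop}

\begin{proof}
Use the constant tube $\gamma_k=\gamma$, so that $E_t=T_{\gamma(t)}$. In $q$-orthonormal coordinates, the norm $F_t$ and the vector $\gamma'(t)$ define a point of the metric space $(L^1(S^{n-1})\times\R^n)/O(n)$. By Proposition \ref{convex}, all unit balls have the same volume in these coordinates. So $F_t\le(1+C\eps)F_{t+\sigma}\circ O$ implies
\begin{equation}\label{L1}
\|F_t-F_{t+\sigma}\circ O\|_{L^1}\lesssim\eps(t,\sigma).
\end{equation}
By \eqref{sum} the resulting curve is locally Lipschitz, and at every $t$ its difference quotients tend to $0$ along $\sigma=2^{-j}$. So it is constant. The endpoints are covered by Lemma \ref{cont}.
\end{proof}

The velocity of such a geodesic thus defines a $G$-orbit in $E$, its \emph{type}. For a $G$-invariant function $N$, the number $N(\gamma')$ is well-defined.

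From now on we identify all slices of a tube with $E$ in such a way that $v$ is a fixed vector. Then \emph{$O$ may be taken in $G$} in Lemma \ref{near}. Indeed, \eqref{L1} still holds. The map $O\mapsto F\circ O\in L^1$ is of class $C^1$, and the kernel of its differential at the identity is the Lie algebra of $G$. So \eqref{L1} gives $\operatorname{dist}(O,G)\lesssim\eps$.

\begin{thm}[Gauss lemma]\label{gauss}
Let $\gamma_k,\eta_k:[0,1]\to\Reg$ converge to a non-constant geodesic in $\Reg$, and let $\sup d(\gamma_k,\eta_k)\le w_k\to0$. Put $J_k(t)=\log_{\gamma_k(t)}\eta_k(t)$. If $N$ is smooth and $G$-invariant on $E\setminus\{0\}$ and $0<s<t<1$, then
\[
(t-s)\bigl(N(\eta_k')-N(\gamma_k')\bigr)=dN_{\gamma_k'(t)}(J_k(t))-dN_{\gamma_k'(s)}(J_k(s))+o(w_k).
\]
\end{thm}

\begin{proof}
Put $f(t)=\lim dN_{\gamma_k'(t)}(J_k(t))/w_k$ and $\Delta=\lim(N(\eta_k')-N(\gamma_k'))/w_k$. For $O$ as above, $dN_v\circ O=dN_{O^{-1}v}$ differs from $dN_v$ by at most $C\eps$.

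Let $\alpha_k:[t-\sigma,t]\to\Reg$ be a geodesic from $\gamma_k(t-\sigma)$ to $\eta_k(t)$. At its initial point, $\sigma(\alpha_k'-\gamma_k')$ is the vector $Y_{-\sigma}$ of the point $\eta_k(t)$. So Lemma \ref{near} gives
\[
\lim\sigma\bigl(N(\alpha_k')-N(\gamma_k')\bigr)/w_k=f(t)+O(\eps(t,-\sigma)).
\]
At its endpoint, $\sigma(\eta_k'-\alpha_k')$ is the vector $Y_\sigma$ of the point $\gamma_k(t-\sigma)$ in the tube around $\eta_k$. In each slice, $\eta_k$ converges to a line with velocity $v$. Writing $\tilde\eps$ for the errors of this second tube, we get
\[
\lim\sigma\bigl(N(\eta_k')-N(\alpha_k')\bigr)/w_k=-f(t-\sigma)+O(\tilde\eps(t-\sigma,\sigma)).
\]
By Proposition \ref{parallel}, $N(\alpha_k')$ is the same at both ends. Adding,
\[
|f(t)-f(t-\sigma)-\sigma\Delta|\lesssim\eps(t,-\sigma)+\tilde\eps(t-\sigma,\sigma).
\]
Hence $\Delta$ is finite and $f$ is locally Lipschitz. Multiply by $2^j$ for $\sigma=2^{-j}$, sum over finitely many $j$, and average over a fine dyadic grid of times. By \eqref{sum}, on compact intervals
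\[
\sum_j2^j\int|f(t)-f(t-2^{-j})-2^{-j}\Delta|\,dt<\infty.
\]
So $f'=\Delta$ almost everywhere. As the ultrafilter was arbitrary, the theorem follows.
\end{proof}

\section{The cut locus}

For $p\in\Reg$, let $\Sigma(p)$ be the set of regular points joined to $p$ by two geodesics of different types. Our aim is to prove that $\Hm^{n-1}(\Sigma(p))=0$. We first show why this matters.

\subsection{The first variation formula}

\begin{prop}\label{first}
Let $(p,c)$ be in general position and assume that $c$ avoids $\Sigma(p)$. Let $V(s)$ be the final velocity of a geodesic $[0,1]\to X$ from $p$ to $c(s)$. If $N$ is smooth and $G$-invariant on $E\setminus\{0\}$, then
\[
N(\log_pc(1))-N(\log_pc(0))=\int_0^1dN_{V(s)}(c'(s))\,ds.
\]
\end{prop}

\begin{proof}
Put $f(s)=N(\log_pc(s))$. Let $\sigma\to0$ along a sequence for which the \emph{gaps}, that is, the components of $[0,1]\setminus I_\sigma$, have total length $\lesssim\sigma$.

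By Lemma \ref{lip}, $f$ is Lipschitz on $I_\sigma$. Apply the Gauss lemma to the extended geodesics, between the times $0$ and $1$. It shows that the derivative of $f$ along $I_\sigma$ is $dN_V(c')$. It remains to prove that the increments of $f$ over the gaps have a sum tending to zero.

For a gap of length $\ell$ put $W=\ell/\sigma$, so that $\sum W\lesssim1$. By Lemma \ref{lip} and \eqref{hinge}, the geodesics $\gamma,\eta$ from $p$ to its two ends satisfy
\[
d(\gamma(t),\eta(t))\lesssim W\min\{t,\ \sigma+1-t\}.
\]
All limits of these geodesics lie in $\Reg$ by Proposition \ref{convex}. Given $\delta>0$, apply the Gauss lemma on $[\beta,1-\beta]$ with small $\beta$. By compactness there is $W_0>0$ such that, for small $\sigma$, each gap with $W\le W_0$ contributes at most $\delta W$.

The number of the other gaps is $\lesssim1/W_0$. For them $\gamma$ and $\eta$ subconverge to geodesics from $p$ to a single point of $c$. These have the same type. By Lemma \ref{cont} the contribution of such a gap tends to zero.
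\end{proof}

\subsection{Bigons and reflections}

We use the following observation. Let $x_k,x\in\Reg$ with $r_k^{-1}\log_xx_k\to y$, where $r_k\to0$. Let geodesics $[0,1]\to X$ from $x_k$ to $p$ converge to a geodesic with initial vector $u$. Then
\begin{equation}\label{select}
dL_u(y)\ge dL_{u'}(y)\quad\text{for every choice of }u'=\log_xp.
\end{equation}
Indeed, by \eqref{hinge} at $x$, the difference $\frac12d(p,x)^2-\frac12d(p,x_k)^2$ is at least $r_kdL_{u'}(y)+o(r_k)$. By \eqref{hinge} at $x_k$ and Lemma \ref{cont}, it is at most $r_kdL_u(y)+o(r_k)$.

\begin{lem}\label{three}
The regular points joined to $p$ by at least three geodesics form an $\Hm^{n-1}$-null set.
\end{lem}

\begin{proof}
Consider the separable space of triples $\tau$ of distinct geodesics from a regular point $x$ to $p$. The three covectors $dL_{u_i}$ lie on a strictly convex sphere. So they agree on a subspace $P_\tau\subset T_x$ of codimension two.

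Fix a small $\eps$. By \eqref{select} there is $r(\tau)>0$ such that the initial point $x'$ of any triple $r(\tau)$-close to $\tau$ satisfies $\operatorname{dist}(\log_xx',P_\tau)\le\eps\,d(x,x')$. Cover the space by countably many sets whose diameter is less than $r(\tau)$ for each of their members $\tau$.

Let $A$ be the set of initial points in one of them. By \eqref{hinge}, each ball of radius $\rho$ in $A$ is covered by $C\eps^{2-n}$ balls in $A$ of radius $C\eps\rho$. For small $\eps$, iteration gives $\dim_HA<n-1$.
\end{proof}

Say that a vector $a\ne0$ has the \emph{planar shadow} $H=\ker h$, where $h$ is a covector, if $dL_y(a)$ and $h(y)$ have the same sign for all $y$. Equivalently, the projection onto $H$ along $a$ has norm one. This is the property in the Blaschke--Kakutani characterization of ellipsoids, see \cite{IMN23}.

\begin{lem}\label{shadow}
Let $x\in\Reg$ be joined to $p$ by exactly two geodesics, with initial vectors $u_1,u_2\in T_x$. Then $a=u_1-u_2$ has the planar shadow $\ker h$, where $h=dL_{u_1}-dL_{u_2}$.
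\end{lem}

\begin{proof}
Let $h(y)>0$. Take regular points representing $y$ and $-y$ in the blow-up at $x$, and join them to $p$. By \eqref{select} and Lemma \ref{cont}, these geodesics converge to the rays $y+tu_1$ and $-y+tu_2$. Busemann concavity at $p$ gives $|2y+ta|\ge|2y|$ for $t\ge0$. So $dL_y(a)\ge0$.

By symmetry and continuity, $dL_y(a)=0$ on $\ker h$. Since $h(a)>0$ and $L$ is strictly convex, the signs are strict elsewhere.
\end{proof}

For the rest of the paper the norm of $E$ is analytic. Let $G_0$ be the identity component of $G$ and $E_0$ its space of fixed vectors. Let $\pi_0:E\to E_0$ be the projection given by averaging over $G_0$.

\begin{lem}\label{analytic}
If $a\notin E_0$ has a planar shadow $H$, then the reflection in $H$ along $a$ belongs to $G$.
\end{lem}

\begin{proof}
Choose a circle $(k_\vartheta)$ in $G_0$ which does not fix $a$. Put $a_\vartheta=k_\vartheta a$ and $h_\vartheta=h\circ k_\vartheta^{-1}$. These are trigonometric polynomials of degrees $N'\ge1$ and $N$. The functions $dL_y(a_\vartheta)$ and $h_\vartheta(y)$ have the same sign.

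The Fourier components of $a_\vartheta$ lie in different isotypic subspaces, and $y\mapsto dL_y$ is onto. So $dL_y(a_\vartheta)=\cos(N'\vartheta+\varphi)$ for some $y$ and $\varphi$. Counting sign changes gives $N'\le N$.

Likewise $h_\vartheta(y_0)=\cos(N\vartheta+\varphi')$ for some $y_0$. For $y$ near $y_0$, the function $h_\vartheta(y)$ has $2N$ simple zeros. The polynomial $dL_y(a_\vartheta)$ has degree at most $N$ and vanishes at them. Hence the two are proportional. By analyticity they are proportional for all $y$, and the factor is positive.

Let $M$ be the span of the $a_\vartheta$, so that $\dim M\ge2$. We have shown that $\Lambda y(a_\vartheta)=h_\vartheta(y)$ defines a linear map $\Lambda:E\to M^*$, and that $dL_y|_M$ is a positive multiple of $\Lambda y$. In particular $\Lambda y(y)>0$ on $M\setminus\{0\}$, so $E=M\oplus K$ with $K=\ker\Lambda$.

The bilinear form $\Lambda|_M$ is symmetric. If $\dim M=2$, this holds because $F|_M$ is rotation invariant. If $\dim M\ge3$, let $A$ be its skew part. The one-form $\Lambda y$ on $M$ is a multiple of $dL$, so $\Lambda y\wedge A=0$ for all $y\in M$. This forces $A=0$.

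Thus $\Lambda|_M$ is an inner product, and $L$ is constant on its spheres in every translate of $M$ by a vector of $K$. Therefore $O(M)\times\{\mathrm{id}_K\}\subset G$. Since $H=a^\perp\oplus K$, this group contains the reflection.
\end{proof}

Suppose that two regular points are joined by exactly two geodesics. If the reflection of Lemma \ref{shadow} is an isometry, it interchanges $u_1$ and $u_2$, because a line meets a sphere in at most two points. So we have:
\begin{equation}\label{fixed}
\begin{gathered}
\text{if the two types differ, then at both endpoints}\\
\text{the difference of the velocities is fixed by }G_0.
\end{gathered}
\end{equation}

\subsection{Flat directions}

The group $G$ acts on $E_0$ through a finite group $\Gamma$. For $x\in\Reg$, an isometry $T_x\to E$ followed by $\pi_0$ gives a map $\iota_x:T_x\to E_0$. It is unique up to $\Gamma$. Continuity of $x\mapsto\iota_x$ refers to the comparison of nearby tangent cones introduced after Lemma \ref{flat}.

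\begin{prop}\label{affine}
Every $x_0\in\Reg$ has a neighborhood $U$ with a Lipschitz map $z:U\to E_0$ and a continuous choice of $\iota_x$ on $U\cap\Reg$ such that
\[
z(y)-z(x)=\iota_x(\log_xy)\qquad\text{for }x,y\in U\cap\Reg.
\]
\end{prop}

\begin{proof}
We may assume $E_0\neq0$. Choose a geodesic $\gamma_0$ from $p_0\in\Reg$ to $x_0$ which extends beyond $p_0$, and whose final velocity $v_0$ is such that $\pi_0v_0$ has trivial stabilizer in $\Gamma$. Let $N$ be a smooth $G$-invariant $E_0$-valued function which equals $\pi_0$ near $v_0$.

Take small neighborhoods $P$ of $p_0$ and $U$ of $x_0$. All geodesics between regular points $p\in P$ and $x\in U$ are close to $\gamma_0$. By Lemma \ref{cont}, the formula $\iota_x=dN_V$, with $V$ the final velocity, defines a continuous choice which does not depend on $p$ or on the geodesic.

We claim that for small $P$ and $U$ no such pair is joined by exactly two geodesics of different types. Otherwise there are such bigons $(\gamma_k,\eta_k)$ converging to $\gamma_0$. By \eqref{fixed}, the difference of the velocities has norm
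\[
w_k=|N(\gamma_k')-N(\eta_k')|>0
\]
at both ends. So $d(\gamma_k(t),\eta_k(t))\le w_k\min\{t,1-t\}$. The Gauss lemma on $[\beta,1-\beta]$ gives $w_k\le C\beta w_k+o(w_k)$, which is absurd for small $\beta$.

By Lemmas \ref{three} and \ref{generic}, Proposition \ref{first} applies to almost all $p\in P$ and almost all geodesics $c$ in $U$. Its integrand $\iota(c'(s))$ is continuous by Lemma \ref{cont}. It takes finitely many values by Proposition \ref{parallel}, so it is constant.

Fix a suitable $p$, put $z=N(\log_p\cdot)$ and shrink $U$. The asserted identity holds for almost all pairs, so $z$ has a Lipschitz representative. By Lemma \ref{cont} the identity extends to proper subsegments of geodesics in $\Reg$, and then to whole geodesics.
\end{proof}

\begin{rem*}
If $G$ is finite, then \eqref{fixed} is trivial and the proof needs only (M). In that case $z$ is isometric, so $X$ is flat near each regular point.
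\end{rem*}

\begin{thm}\label{types}
$\Hm^{n-1}(\Sigma(p))=0$ for every $p\in\Reg$.
\end{thm}

\begin{proof}
Cover $\Reg$ by countably many charts $(U,z,\iota)$ as above. Near a regular point of two charts we have $\iota'=k\iota$ and $z'=kz+b$, with fixed $k\in\Gamma$ and $b\in E_0$.

Let $\gamma:[0,1]\to\Reg$ be a geodesic from $p$. Divide it into pieces lying in single charts. On each piece,
\[
\zeta=z(\gamma(t))-t\,\iota(\gamma'(t))
\]
is constant. On the first piece it equals $z(p)$. At the division points it changes by the transition maps, and these are the same for all geodesics close to $\gamma$. So for a fixed last chart $U$, the final value of $\zeta$ is a locally constant function of $\gamma$. By separability it takes only countably many values.

By Lemma \ref{three} we need only consider points $x\in\Sigma(p)\cap U$ with exactly two geodesics. Identify $T_x$ with $E$ compatibly with $\iota_x$. By \eqref{fixed}, the final velocities are $v$ and $v-a$ with $a\in E_0$. The vector $a$ is a difference of two values of $\zeta$, so only countably many $a$ occur. Fix one. By Lemma \ref{shadow} it has a planar shadow $H$, which is determined by $a$.

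The bisector $B=\{v:L(v)=L(v-a)\}$ is the graph over $H$ of an analytic function, and it contains $a/2$. By Lemma \ref{shadow}, $v$ lies in the set $Z\subset B$ where the tangent plane of $B$ is parallel to $H$.

Suppose that $\Hm^{n-1}(Z)>0$. Then $B=H+a/2$ by analyticity. By homogeneity the reflection in $H$ along $a$ is an isometry, so $v$ and $v-a$ have the same type. This contradicts $x\in\Sigma(p)$.

Hence $Z$ is null. Since $G_0$ preserves $Z$, the set $G\cdot Z$ is a finite union of copies of $Z$ and is null as well. By Proposition \ref{parallel}, the initial vectors at $p$ lie in $G\cdot Z$. By \eqref{hinge}, their endpoints form an $\Hm^{n-1}$-null set.
\end{proof}

\section{The Alexandrov metric}

Fix a $G$-invariant inner product $\langle\cdot,\cdot\rangle$ on $E$ with norm $|\cdot|_g$.

\subsection{Construction of the metric}

\begin{prop}\label{metric}
There is a metric $d_g$, bi-Lipschitz equivalent to $d$, such that $d_g(x,y)=|\log_xy|_g$ for all $x,y\in\Reg$ and all choices of the logarithm. Every $d$-geodesic is a constant speed $d_g$-geodesic.
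\end{prop}

\begin{proof}
The function $\rho(x,y)=|\log_xy|_g$ is defined almost everywhere, symmetric and comparable to $d$. By Theorem \ref{types} and Lemma \ref{generic}, Proposition \ref{first} applies to almost all $(p,c)$. For $N=|\cdot|_g$ its integrand is at most the constant $|c'|_g$. So $\rho$ satisfies the triangle inequality for almost all triples. It therefore has a Lipschitz representative $d_g$, which is a metric.

Interior subsegments of any geodesic are limits of geodesics for which $d_g=\rho$ on almost all pairs of their points. This gives the last claim. Together with Lemma \ref{cont} it gives the formula on $\Reg\times\Reg$.
\end{proof}

By Lemma \ref{flat}, $d_g$ converges to the Euclidean distance in each blow-up at a regular point. Put $u_p=\frac12d_g(p,\cdot)^2$. Let $\gamma:[0,1]\to X$ be a geodesic from $p$ to $x\in\Reg$ with final velocity $V$. Then
\begin{equation}\label{fv}
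u_p(y)\le u_p(x)+\langle V,\log_xy\rangle+o(d(x,y)).
\end{equation}
To see this, use the triangle inequality through $\gamma(1-Mr)$ with $r=d(x,y)$, blow up, and let $M\to\infty$. In particular, along any geodesic $c$ in $\Reg$ we have $(u_p\circ c)'=\langle V,c'\rangle$ almost everywhere.

\subsection{Concavity in thin tubes}

The curvature bound is transferred by the following fact. If a symmetric operator $A$ satisfies $dF_y(Ay)\le\Lambda F(y)$ for all $y\ne0$, then $A\le\Lambda$, as one sees by inserting an eigenvector.

\begin{lem}\label{thin}
Let $\gamma_k,\eta_k$ be tubes with $\sup d(\gamma_k,\eta_k)\le w_k$. Assume that they extend to geodesics on $[-T_k,1]$ with a common initial point $p_k$, where $\inf T_k>0$. Then for $0<s<t<1$
\[
d_g(\gamma_k(t),\eta_k(t))\le\frac{t+T_k}{s+T_k}\,d_g(\gamma_k(s),\eta_k(s))+o(w_k).
\]
\end{lem}

\begin{proof}
Let $T=\lim T_k\in(0,\infty]$ and $f(t)=\lim d_g(\gamma_k(t),\eta_k(t))/w_k$. Fix $t$ and a small $\sigma>0$. Put $x_k=\gamma_k(t+\sigma)$ and $\Lambda=\frac1{t+T}+\frac1\sigma$.

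For a regular point $y$ near $\gamma_k(t)$, join $p_k$ to $y$ over $[-T_k,t]$ and $y$ to $x_k$ over $[t,t+\sigma]$. Let $V$ and $V^+$ be the two velocities at $y$, and put $D=(V-V^+)/w_k$. Consider the excess
\[
e_k(y)=\frac1{w_k^2}\Bigl(\frac{d(p_k,y)^2}{2(t+T_k)}+\frac{d(y,x_k)^2}{2\sigma}-\frac{d(p_k,x_k)^2}{2(t+T_k+\sigma)}\Bigr).
\]
Let $e_k^g$ be the same expression for $d_g$. Both are non-negative and vanish at $\gamma_k(t)$.

By Lemma \ref{excess}(1), $e_k$ is bounded on bounded subsets of the slice. By \eqref{hinge} at $y$ and uniform convexity, $e_k\gtrsim\sigma|D|^2$. So $D$ is bounded. Let $e$, $e^g$ and the set-valued field $D$ be the limits on $E_t$.

We have $V^+\to v$, as in Lemma \ref{near}. So \eqref{hinge} at $y$ shows that $e$ is semiconcave and that each $q(D(y),\cdot)$ is a supergradient of $e$ at $y$. Hence $D$ is single-valued and continuous at almost every point. Each of its values lies in the convex hull of the limits of values at such points. By \eqref{fv}, $e_k^g$ has derivative $\langle D,c'\rangle$ along geodesics $c$ of the rescaled space. Therefore $\nabla e^g=D$ almost everywhere.

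Let $c:[0,1]\to X$ join regular points $y$ and $z$. Move both points towards $p_k$ for a short time. Busemann concavity bounds their distance from below, and \eqref{hinge} at $y$ and $z$ bounds it from above. To first order this gives
\[
dF_{c'(1)}(V(z))-dF_{c'(0)}(V(y))\le\frac{d(y,z)}{t+T_k}.
\]
Moving towards $x_k$ gives the analogous inequality for $-V^+$, with $\sigma$ in the denominator. Adding and passing to the limit,
\[
dF_{z-y}\bigl(D(z)-D(y)\bigr)\le\Lambda F(z-y).
\]
This inequality is preserved when $D=\nabla e^g$ is mollified. By the fact stated before the lemma, $e^g-\frac\Lambda2|\cdot|_g^2$ is concave.

Since $e^g\ge0$ and $e^g(0)=0$, we get $e^g(z)\le\frac\Lambda2|z|_g^2$. At points of differentiability we also have
\[
0\le e^g(z-\nabla e^g/\Lambda)\le e^g(z)-|\nabla e^g|_g^2/2\Lambda.
\]
Thus $|D(z)|_g\le\Lambda|z|_g$, first almost everywhere and then for all values of $D$.

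Now take $z=\lim\eta_k(t)$ and $V=\eta_k'(t)$. In the tube around $\eta_k$, the vector $-\sigma D(z)$ corresponds to the point $\lim x_k$ of the slice at time $t+\sigma$. Lemma \ref{near}, with $O\in G$, yields
\[
f(t+\sigma)\le\Bigl(1+\frac\sigma{t+T}\Bigr)f(t)+C\tilde\eps(t+\sigma,-\sigma).
\]
Put $\phi(t)=f(t)/(1+t/T)$. By \eqref{sum}, $\phi(t)-Ct$ is locally non-increasing. Averaging over dyadic grids as in Theorem \ref{gauss} gives
\[
\sum_j2^j\int(\phi(t+2^{-j})-\phi(t))_+\,dt<\infty.
\]
So $\phi'\le0$ almost everywhere, and $\phi$ is non-increasing.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $(p,c)$ be in general position, and let $\sigma\to0$ along a sequence for which the gaps have total length $\lesssim\sigma$. For a $\sigma$-good point $x$, let $\Psi x$ be the point at time $1+\sigma/2$ on the extended geodesic from $p$ to $x$. By Busemann concavity, $\Psi$ is Lipschitz. By Lemma \ref{thin}, the $d_g$-speed of $\Psi\circ c$ along $I_\sigma$ is at most $(1+\sigma/2)|c'|_g$.

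We claim that, uniformly over all gaps with endpoints $a,b\in c$,
\begin{equation}\label{gap}
d_g(\Psi a,\Psi b)\le(1+o(1))\,d_g(a,b)\qquad\text{as }\sigma\to0.
\end{equation}
It suffices to check this along sequences for which $d(a,b)/\sigma$ converges. The limit is finite.

If the limit is zero, consider the two geodesics from $p$ on the interval $[1-\sigma,1+\frac34\sigma]$. By Lemma \ref{lip} and Busemann concavity they form tubes of width $\lesssim d(a,b)$. So \eqref{gap} follows from Lemma \ref{thin}.

If the limit is positive, blow up at the scale $\sigma$. The two geodesics converge to half-lines $a+tv_1$ and $b+tv_2$, $t\le1$. The points $\Psi a$ and $\Psi b$ converge to $a'=a+v_1/2$ and $b'=b+v_2/2$. The argument for \eqref{fv} gives
\[
u_p(\Psi b)-u_p(\Psi a)\le\sigma\langle v_1,b'-a'\rangle+o(\sigma),
\]
and likewise with $a$ and $b$ interchanged. Adding, $\langle v_1-v_2,b'-a'\rangle\ge0$. Since $b-a=b'-a'+(v_1-v_2)/2$, we get $|b'-a'|_g\le|b-a|_g$. This proves \eqref{gap}.

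Let $0<s<s'<1$ lie in $I_\sigma$ for small $\sigma$; almost all parameters do. Sum over $I_\sigma$ and the gaps. As the gaps have total length $\lesssim\sigma$, we obtain
\[
d_g(\Psi c(s),\Psi c(s'))\le(1+\sigma/2)(s'-s)|c'|_g+o(\sigma).
\]
For a lower bound, use the triangle inequality with the points $c(s-M\sigma)$ and $c(s'+M\sigma)$. Blowing up at $c(s)$ and $c(s')$ and letting $M\to\infty$, we see that the left hand side is at least
\[
(s'-s)|c'|_g+\frac\sigma{2|c'|_g}\bigl(\langle V(s'),c'(s')\rangle-\langle V(s),c'(s)\rangle\bigr)-o(\sigma).
\]
Hence $(u_p\circ c)'(s')-(u_p\circ c)'(s)\le(s'-s)|c'|_g^2$ for almost all $s<s'$. In other words,
\[
s\mapsto d_g(p,c(s))^2-s^2\,d_g(c(0),c(1))^2
\]
is concave. By approximation this holds for all $p\in X$ and all $d$-geodesics $c$.

This concavity means that $d_g$-comparison angles are monotone along pairs of $d$-geodesics issuing from a common point. At a regular point they are therefore bounded by the Euclidean angles between the initial vectors. So the three comparison angles of any quadruple centered at a regular point add up to at most $2\pi$. By density the same holds for all quadruples. This is the definition of non-negative curvature in \cite{BGP92}. The space $(X,d_g)$ is complete, geodesic and of Hausdorff dimension $n$, which proves (3).

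Statement (1) and half of (2) are contained in Proposition \ref{metric}. Conversely, $d_g$-geodesics do not branch. So an interior subsegment of a $d_g$-geodesic is the only $d_g$-geodesic between its endpoints, and it coincides with a $d$-geodesic. By continuity the whole curve is a $d$-geodesic.

Finally, the L\"owner ellipsoid of $E$ is $G$-invariant, and its norm satisfies $|\cdot|_g\le F\le\sqrt n\,|\cdot|_g$. \qed

\begin{rem*}
Analyticity entered only in Lemma \ref{analytic} and in the last part of Theorem \ref{types}. The Main Theorem thus holds for every space satisfying (M) for which the conclusion of Theorem \ref{types} is true.
\end{rem*}

\begin{problem}
Is every finite-dimensional Busemann concave space bi-Lipschitz equivalent to an Alexandrov space of non-negative curvature, whatever its tangent norms?
\end{problem}

\end{document}
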